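# An elementary proof of the Fernando–Liverani Edgeworth expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Edgeworth expansion of Fernando and Liverani for weakly dependent random variables, with the same smoothness, frequency range and error term. The proof uses no perturbation theory of spectral projections, no contour integrals, no composition of series and no smoothing inequality. It also shows that the hypothesis of positive asymptotic variance is redundant.

## 1. Introduction

### The theorem

Let $S_n$, $n\ge1$, be real random variables whose characteristic functions have the form
$$
\varphi_n(t):=\mathbb E\,e^{itS_n}=\ell(L_t^nv),\qquad t\in\mathbb R .
$$
Here the $L_t$ are bounded operators on a complex Banach space $B$, $v\in B$ and $\ell\in B'$. For $u\in B$ and $\nu\in B'$, write $u\otimes\nu$ for the operator $x\mapsto\nu(x)u$. Fix an integer $r\ge1$ and assume the following.

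* **(H1)** The map $t\mapsto L_t$ is norm-continuous on $\mathbb R$ and of class $C^{r+2}$ near $0$.
* **(H2)** There are $u_0\in B$ and $\nu\in B'$ with $L_0u_0=u_0$ and $\nu(u_0)=1$ such that $L_0-u_0\otimes\nu$ has spectral radius less than $1$.
* **(H3)** For $t\ne0$, the operator $L_t$ has spectral radius less than $1$.
* **(H4)** There are $K>0$ and $r_1>(r-1)/2$ such that $\|L_t^m\|\le\frac12$ for all large $m$ and all $t$ with $K\le|t|\le m^{r_1}$.

**Theorem.** *Under (H1)–(H4), the limits*
$$
A=\lim_{n\to\infty}\frac{\mathbb E S_n}{n},\qquad \sigma^2=\lim_{n\to\infty}\frac{\mathbb E(S_n-nA)^2}{n}
$$
*exist, and $\sigma^2>0$. Let $\Phi$ and $\gamma$ be the distribution function and the density of $\mathcal N(0,\sigma^2)$. There are real polynomials $P_1,\dots,P_r$, independent of $n$, such that uniformly in $x\in\mathbb R$,*
$$
\mathbb P\Big(\frac{S_n-nA}{\sqrt n}\le x\Big)=\Phi(x)+\sum_{p=1}^r\frac{P_p(x)}{n^{p/2}}\,\gamma(x)+o(n^{-r/2}).
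$$

This contains the main theorem of Fernando and Liverani [FL, Theorem 2.1]. Their assumptions (A1), with $s=r+2$, and (A3) are (H1) and (H3). Their (A2) says that $L_0$ has a spectral gap at the simple eigenvalue $1$. This gives (H2), with $u_0\otimes\nu$ the eigenprojection. Their (A4) is (H4) with the stronger bound $m^{-r_2}$, $r_2>0$, in place of $\frac12$. They also assume that the central limit theorem holds with positive variance. Its constants are necessarily the $A$ and $\sigma^2$ above.

### Previous work

For independent, identically distributed summands the expansion is due to Cramér; see [Fe, Ch. XVI]. Nagaev [N] treated Markov chains by the spectral method, and Coelho and Parry [CP] treated shifts of finite type. Hervé and Pène [HP] obtained first-order expansions under weak moment assumptions. The abstract theorem of arbitrary order is from [FL].

Later work widens the scope. It covers hyperbolic systems and unbounded observables [FP], inhomogeneous chains [DH, HPW] and non-uniform error terms [H]. The abstract criteria in [FP, H] start from estimates on characteristic functions, which in the present setting must still be derived from the operators.

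The simplest earlier proof I know is the one in [FL, §3], which combines Nagaev's method with Feller's treatment of the independent case. It has three substantial components.

1. **Spectral decomposition.** Kato's perturbation theory [Ka] gives $L_t^n=\mu(t)^n\Pi_t+\Lambda_t^n$, with a smooth eigenvalue and a smooth spectral projection. A resolvent contour integral controls $\Lambda_t^n-\Lambda_0^n$.
2. **Composition of series.** The functions $\log\mu(t)$ and $\log\ell(\Pi_tv)$ are expanded and substituted into the exponential series. Powers of $n^{-1/2}$ are collected, and the errors from each truncation must be bounded on a growing interval.
3. **Esseen's smoothing inequality.** This compares a distribution function with a non-monotone approximation through their Fourier transforms.

### What is new

We keep Nagaev's principle that $\varphi_n$ is nearly an $n$-th power, but remove all three components.

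1. One eigenvector and the algebraic identity (3) replace the spectral decomposition. We never construct a spectral projection or a dual eigenvector for $t\neq0$, and never prove that the perturbed eigenvalue is simple or isolated.
2. Once $\log\mu(t)$ is written as $-t^2g(t)$, the rescaled main term is a $C^r$ function of $h=n^{-1/2}$. One application of Taylor's formula and dominated convergence expands it on the whole line.
3. The strict inequality $r_1>(r-1)/2$ leaves room to add a small Gaussian noise. Ordinary Fourier inversion then replaces Esseen's inequality.

The central limit theorem, which [FL] quotes, is not needed as an input, and $\sigma^2>0$ is proved along the way.

The individual devices have precedents. Constructing an eigenvector by the implicit function theorem is due to Rosenbloom [R]; see also [HH, Kl], where it serves to build the spectral decomposition. Subtracting $u\otimes\nu$ is Wielandt's deflation, and splitting off a coboundary is in the spirit of Gordin [G]. Treating $n^{-1/2}$ as a continuous parameter is classical; see [BR, §9] and [BCG], where the cumulant series is truncated first. Gaussian smoothing goes back to Lyapunov [L]. The blocking in Step 3 is a form of [FL, Remark 2.1]. The contribution here is the proof obtained by combining them.

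## 2. Proof of the theorem

Besides calculus, the spectral radius formula and elementary Fourier analysis, we use two textbook facts.

* *Implicit function theorem.* Suppose that $F:\mathbb R\times B\to B$ is $C^k$ near $(0,u_0)$ with $k\ge1$, that $F(0,u_0)=0$, and that $\partial_uF(0,u_0)$ is invertible. Then $F(t,u_t)=0$ for small $t$ along a $C^k$ curve $u_t$ through $u_0$.
* *Moments.* If the characteristic function $\varphi$ of $S$ is $C^2$ near $0$, then $\mathbb ES^2<\infty$, $\varphi'(0)=i\,\mathbb ES$ and $\varphi''(0)=-\mathbb ES^2$ [Fe, XV.4].

The constants $C,c>0$ may change from line to line. We will use the following observation twice.

> $(*)$ If $t\mapsto M_t$ is norm-continuous and $M_{t_0}$ has spectral radius less than $1$, then $\|M_t^n\|\le Ce^{-cn}$ for all $n\ge0$ and all $t$ near $t_0$.

Indeed, $\|M_{t_0}^k\|<\frac12$ for some $k$. This inequality persists near $t_0$ and gives $\|M_t^n\|\le C2^{-\lfloor n/k\rfloor}$ there.

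### Step 1. One eigenvector suffices

Put $R_0=L_0-u_0\otimes\nu$. The map
$$
F(t,u)=L_tu-\nu(u)u
$$
vanishes at $(0,u_0)$. Its $u$-derivative there is $R_0-I$, which is invertible by (H2). So for small $t$ there is a $C^{r+2}$ curve $u_t$ with
$$
L_tu_t=\mu(t)u_t,\qquad \mu(t):=\nu(u_t),\qquad \mu(0)=1 .\tag{1}
$$
Put $R_t=L_t-u_t\otimes\nu$ and $w_t=(\mu(t)-R_t)^{-1}v$. Both are defined and $C^{r+2}$ near $0$. Dropping $t$ from the notation, the definition of $w$ reads
$$
v=\nu(w)\,u+(\mu-L)w.\tag{2}
$$
Since $(\mu-L)u=0$, we also have
$$
L(\mu-L)=(\mu-L)L=(\mu-L)R.\tag{3}
$$
Hence $L^n(\mu-L)=(\mu-L)R^n$, and applying $\ell\circ L^n$ to (2) gives
$$
\varphi_n=Z\mu^n+\rho_n,\qquad Z:=\nu(w)\,\ell(u),\qquad \rho_n:=\ell\big((\mu-L)R^nw\big).\tag{4}
$$

By $(*)$, $\|R_t^n\|\le Ce^{-cn}$ near $0$. The first two derivatives of $R_t^n$ are sums of at most $n^2$ products. Each product consists of at most two factors $R'$ or $R''$ and at most three powers of $R$, of total exponent at least $n-2$. Therefore
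$$
|\rho_n|+|\rho_n'|+|\rho_n''|\le Ce^{-cn}\quad\text{near }0.
$$
At $t=0$, (4) reads $1=Z(0)+\rho_n(0)$. Letting $n\to\infty$ gives $Z(0)=1$, and then $\rho_n(0)=0$ for every $n$. Thus
$$
|\rho_n(t)|\le C|t|e^{-cn}\quad\text{near }0.\tag{5}
$$

### Step 2. Mean and variance

Differentiating (4) at $0$ gives $i\,\mathbb ES_n=n\mu'(0)+O(1)$. So $A$ exists and $\mu'(0)=iA$. Passing to $S_n-nA$ and $e^{-iAt}L_t$ preserves all the hypotheses, so **we may assume that $A=0$**.

Differentiating (4) twice now gives
$$
\mathbb ES_n^2=n\sigma^2+O(1),\qquad \sigma^2:=-\mu''(0).
$$
In particular $\sigma^2$ is real and nonnegative. If it were $0$, we would have $\operatorname{Re}\varphi_n(t)\ge1-\frac12t^2\,\mathbb ES_n^2\ge1-Ct^2$ for all $n$ and $t$. But $\varphi_n(t)\to0$ for each $t\neq0$, by (H3). Hence $\sigma^2>0$.

By Taylor's formula with integral remainder, near $0$ we have
$$
\mu(t)=e^{-t^2g(t)},\qquad g(t):=-\int_0^1(1-y)\,(\log\mu)''(yt)\,dy .
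$$
The function $g$ is $C^r$, and $g(0)=\sigma^2/2$.

Choose $\delta>0$ so that everything above holds on $(-2\delta,2\delta)$ and $\operatorname{Re}g\ge\sigma^2/4$ there. Precompose $Z$ and $g$ with a smooth, compactly supported map $\mathbb R\to(-2\delta,2\delta)$ that is the identity on $[-\delta,\delta]$, and keep their names. Now $Z$ and $g$ are $C^r$ on all of $\mathbb R$, their derivatives of orders $0,\dots,r$ are bounded, and $\operatorname{Re}g\ge\sigma^2/4$ everywhere.

### Step 3. One estimate for all relevant frequencies

Fix $\varepsilon>0$ such that $a:=\frac{r-1}2+3\varepsilon<r_1$. We claim that, for large $n$,
$$
\big|\varphi_n(t)-Z(t)e^{-nt^2g(t)}\big|\le\alpha_n|t|\qquad\text{for }|t|\le n^a,\tag{6}
$$
where $\alpha_n\to0$ faster than every power of $1/n$.

For $|t|\le\delta$ this is (5). For $\delta\le|t|\le n^a$ it suffices to bound the two terms separately. The second is at most $Ce^{-n\delta^2\sigma^2/4}$.

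For the first, apply (H3) and $(*)$ on a finite cover of the compact set $\{\delta\le|t|\le K\}$. Together with (H4), this shows that
$$
\|L_t^k\|\le\tfrac12\qquad\text{for all large }k\text{ and }\delta\le|t|\le k^{r_1}.
$$
Let $m=\lceil n^{a/r_1}\rceil$, and write $n$ as a sum of $\lfloor n/m\rfloor$ integers $k\ge m$. Each satisfies $k^{r_1}\ge n^a\ge|t|$, so
$$
|\varphi_n(t)|\le C\|L_t^n\|\le C\,2^{-\lfloor n/m\rfloor}.
$$
Since $n/m$ grows like a positive power of $n$, this proves (6).

### Step 4. Taylor's formula in $h=n^{-1/2}$

For $h,t\in\mathbb R$ and for measurable $f:\mathbb R\to\mathbb C$, define
$$
H_h(t)=Z(ht)\,e^{-t^2g(ht)},\qquad \|f\|_*=\int_{\mathbb R}|f(t)|\,\frac{dt}{|t|}.
$$
Then $H_0(t)=e^{-\sigma^2t^2/2}$. For $h=n^{-1/2}$, the value $H_h(t)$ is the approximation to $\varphi_n(ht)$ given by (6).

For $0\le p\le r$, induction gives
$$
\partial_h^pH_h(t)=t^p\,e^{-t^2g(ht)}\sum_{j=0}^pb_{p,j}(ht)\,t^{2j}.\tag{7}
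$$
Here $b_{0,0}=Z$ and $b_{p+1,j}=b_{p,j}'-g'\,b_{p,j-1}$, with $b_{p,j}=0$ unless $0\le j\le p$. Each $b_{p,j}$ is a polynomial in derivatives of $Z$ and $g$ of order at most $p$, so it is continuous and bounded.

Formula (7) has two consequences. First, the Taylor coefficient $f_p:=\frac1{p!}\partial_h^pH_h\big|_{h=0}$ is $t^pH_0(t)$ times a polynomial. Second, for all $h$,
$$
|\partial_h^rH_h(t)|\le D(t):=C|t|^r(1+t^2)^re^{-\sigma^2t^2/4},
$$
and $\|D\|_*<\infty$ because $r\ge1$.

By Taylor's formula, $h^{-r}\big(H_h-\sum_{p=0}^rh^pf_p\big)$ is bounded in modulus by $2D$ and tends to $0$ pointwise as $h\to0$. Dominated convergence gives
$$
\Big\|H_h-H_0-\sum_{p=1}^rh^pf_p\Big\|_*=o(h^r).\tag{8}
$$

### Step 5. Add noise, invert, remove the noise

Let $\xi$ be a standard normal variable independent of $S_n$, and set
$$
h=n^{-1/2},\qquad \tau=h^rn^{-2\varepsilon},\qquad W_n=hS_n+\tau\xi .
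$$
The characteristic function of $W_n$ is $\psi_n(t)=\varphi_n(ht)e^{-\tau^2t^2/2}$. Therefore
$$
|\psi_n(t)-H_h(t)|\le|\varphi_n(ht)-H_h(t)|\,e^{-\tau^2t^2/2}+\tfrac12\tau^2t^2|H_h(t)| .
$$
By (6), $|\varphi_n(ht)-H_h(t)|\le\alpha_nh|t|$ when $|t|\le n^a/h=n^\varepsilon/\tau$. For all other $t$ this difference is at most $C$. Since $|H_h(t)|\le Ce^{-\sigma^2t^2/4}$, we obtain
$$
\|\psi_n-H_h\|_*\le2n^a\alpha_n+C\int_{n^\varepsilon}^\infty e^{-y^2/2}\,\frac{dy}y+C\tau^2=o(h^r).\tag{9}
$$

For $\|f\|_*<\infty$, put
$$
Jf(x)=\frac1{2\pi}\int_{\mathbb R}e^{-itx}\,\frac{f(t)}{-it}\,dt,\qquad\text{so that}\qquad \sup_x|Jf(x)|\le\|f\|_*.
$$
The functions $\psi_n$ and $H_0$ are integrable, and $\|\psi_n-H_0\|_*<\infty$ for large $n$ by (8) and (9). It follows that
$$
\mathbb P(W_n\le x)-\Phi(x)=J(\psi_n-H_0)(x).
$$
Indeed, the two sides have the same derivative by Fourier inversion. Both vanish at $-\infty$, the right side by the Riemann–Lebesgue lemma.

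For $p\ge1$, the function $f_p(t)/(-it)$ is a polynomial times $H_0(t)$. Since
$$
\frac1{2\pi}\int_{\mathbb R}e^{-itx}(-it)^kH_0(t)\,dt=\gamma^{(k)}(x),
$$
we have $Jf_p=P_p\gamma$ for a polynomial $P_p$. Thus (8) and (9) give, uniformly in $x$,
$$
\mathbb P(W_n\le x)=E_n(x)+o(h^r),\qquad E_n:=\Phi+\sum_{p=1}^rh^pP_p\,\gamma .\tag{10}
$$
Taking real parts, we may assume that the $P_p$ are real.

Finally, let $\eta=n^\varepsilon\tau=h^rn^{-\varepsilon}$. Then $|W_n-hS_n|\le\eta$ outside an event of probability $\mathbb P(|\xi|>n^\varepsilon)=o(h^r)$. Applying (10) at $x\pm\eta$ gives, uniformly in $x$,
$$
E_n(x-\eta)-o(h^r)\le\mathbb P(hS_n\le x)\le E_n(x+\eta)+o(h^r).
$$
The functions $E_n$ are Lipschitz uniformly in $n$, and $\eta=o(h^r)$. Hence $\mathbb P(hS_n\le x)=E_n(x)+o(h^r)$ uniformly in $x$. $\qquad\blacksquare$

## 3. Two remarks

**The polynomials.** The recursion following (7) computes the $P_p$ and shows that $\deg P_p\le3p-1$. For example, after centering put $\beta=-iZ'(0)=\lim_n\mathbb ES_n$ and $\kappa=i(\log\mu)'''(0)$. Then $f_1(t)=\big(\beta\,it+\frac\kappa6(it)^3\big)H_0(t)$, which gives the familiar first correction
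$$
P_1(x)=\frac{\kappa\,(\sigma^2-x^2)}{6\sigma^4}-\beta .
$$

**Scope.** Step 5 uses the spare power of $n$ provided by (H4). That room is absent in the separate first-order result [FL, Theorem 2.2], which assumes no high-frequency bound. We do not reprove that result, or the weak, averaged and lattice expansions of [FL].
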